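\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\qed}{\hfill$\square$}

\begin{document}

\title{Threshold and emission rate of the nonlinear quantum piston}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When the interaction strength in one half of a quasi-one-dimensional Bose-Einstein condensate is suddenly multiplied by a factor $s$, simulations show a dark soliton train for $s$ above about $2.2$. We analyze this quench in the full Gross-Pitaevskii equation, without hydrodynamic or modulation approximations and for an arbitrary shape of the step. We prove that the flow can become steady only if $s\le s_c=2.0927$, an explicit algebraic number, and we find the only possible limiting current and chemical potential. Such a steady flow exists for all $1<s\le s_c$. Above $s_c$ the phases of the two halves slip against each other at a rate bounded below by an explicit function of $s$. For $s>2.152$ this forces the number of phase slips, dark solitons and steep phase steps to grow at least linearly in time. The same holds down to $s_c$ if the density behind the step stays below four times its initial value.
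\end{abstract}

\maketitle

\section{Introduction}

Dark solitons are among the best studied nonlinear excitations of elongated Bose-Einstein condensates (BECs). They have been created by phase imprinting \cite{Burger} and by sweeping a barrier through the cloud \cite{Engels}. Simulations suggest that a step in the scattering length can also produce them \cite{Wang}.

In the nonlinear quantum piston of Pinsker, Berloff and P\'erez-Garc\'{\i}a \cite{PBP}, the coupling on the left half of the condensate is suddenly raised from $g^R$ to $g^L$. In one dimension these authors found numerically that a dark soliton train appears when $s=g^L/g^R$ exceeds about $2.2$. The threshold hardly depended on the smoothness of the step, and the train became denser as $s$ increased. The only analytical estimate that we know of is $s\approx2$ for vortex rings, obtained by extrapolating an expansion for weak steps \cite{BP}.

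Related flows past obstacles and steps have been described by matching stationary solutions \cite{Hakim} to the waves of Whitham modulation theory \cite{LEGK,KP,MPZ,EH}. These descriptions are asymptotic and are checked against simulations. Rigorous long-time results exist for step-like initial data with uniform coupling \cite{Jenkins,FLQ}, and for a half-line on which the asymptotic boundary values are prescribed \cite{Lenells}. They do not cover the piston, whose equation is not integrable and whose behavior at the step is unknown.

The purpose of this paper is to derive a threshold and an emission rate from the Gross-Pitaevskii equation itself. We treat the two halves as integrable systems with unknown boundary data, and prove inequalities that hold whatever those data are.

The paper is organized as follows. Section~\ref{idea} explains the mechanism, and Sec.~\ref{model} introduces the equations and the quantity that we count. Section~\ref{trains} gives the emission law. Section~\ref{steady} determines the steady flows that the piston can reach, and Sec.~\ref{concl} summarizes what is and is not proved. The two basic inequalities are derived in the appendices.

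\section{Physical idea}
\label{idea}

This section is motivation only. The left half empties through a rarefaction wave, as in the classical dam break \cite{Ritter}. As its outflow increases, its chemical potential falls until the flow becomes sonic. At that point the current is $8/27$ of the initial density times the initial sound speed, and the chemical potential is $2/3$ of its initial value. Neither can be pushed further.

The right half is compressed by the incoming atoms. Since the current is limited, so is the rise of its chemical potential. For small $s$ the two chemical potentials meet before the flow chokes. For large $s$ they cannot meet, and the phases of the two halves must drift apart, as in the Josephson effect.

The phase of the wave function is unsuitable for a proof, since it is undefined at zeros and a gray soliton shifts it by an unquantized amount. We use instead the Pr\"ufer phase of the Zakharov-Shabat problem \cite{ZS}, which is always defined. Its mean rotation rate \cite{JM} plays the role of the chemical potential.

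\section{Mathematical model}
\label{model}

Let $n_0$ be the initial density and $\mu_R=g^Rn_0$. We measure density in $n_0$, time in $2\hbar/\mu_R$ and length in $\hbar/\sqrt{m\mu_R}$. The piston problem of Ref.~\cite{PBP} becomes
\begin{equation}\label{GP}
i\psi_t=-\psi_{zz}+g(z)|\psi|^2\psi,\qquad \psi(z,0)=1,\qquad
g(z)=\begin{cases}2s,& z<-\ell,\\ 2,& z>\ell,\end{cases}
\end{equation}
with $s>1$ and $\ell\ge0$. On $[-\ell,\ell]$ the coupling is any measurable function bounded above and below by positive constants. The solution is global and continuously differentiable in $z$ (Appendix~\ref{exist}).

On each side let $x\ge0$ be the distance from the step, and put
\[
\text{right: } q(x,t)=\psi(\ell+x,t),\ c=1;\qquad
\text{left: } q(x,t)=\sqrt s\,\psi(-\ell-x,t),\ c=\sqrt s .
\]
In both cases $iq_t=-q_{xx}+2|q|^2q$ and $q(x,0)=c$. The current is $j=2\,\mathrm{Im}(\bar qq_x)$, and $M(T)=\int_0^Tj(0,t)\,dt$ is the mass injected into the half-line. With superscripts labeling the sides, conservation of atoms gives
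\begin{equation}\label{mass}
M^R+M^L/s=2\ell-\int_{-\ell}^{\ell}|\psi|^2dz\le2\ell .
\end{equation}

For real $\lambda$ the Zakharov-Shabat system
\begin{equation}\label{ZS}
\Phi_x=\begin{pmatrix}i\lambda&q\\ \bar q&-i\lambda\end{pmatrix}\Phi
\end{equation}
has solutions that are positive multiples of $(e^{i\theta/2},e^{-i\theta/2})$. Write $qe^{-i\theta}=A+iB$. The two equations of the Lax pair become
\begin{align}
\theta_x&=2\lambda+2B,\label{thx}\\
\theta_t&=-4\lambda^2-2|q|^2+2\,\mathrm{Re}\big[(q_x+2i\lambda q)e^{-i\theta}\big].\label{tht}
\end{align}
They are compatible (Appendix~\ref{exist}), and we denote by $\theta(x,t;\lambda)$ the solution with $\theta(0,0;\lambda)=-\pi/2$. Substituting $q_xe^{-i\theta}=(A+iB)_x+i\theta_x(A+iB)$ in (\ref{tht}) gives
\begin{equation}\label{HJ}
-\theta_t=\theta_x^2+2|q|^2-2A_x .
\end{equation}

The phase accumulated at the step is $\Theta(T;\lambda)=\theta(0,0;\lambda)-\theta(0,T;\lambda)$. We define the slip numbers
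\begin{equation}\label{S}
S_\lambda(T)=\frac{\Theta^L(T;-\sqrt s)-\Theta^R(T;\lambda)}{2\pi},\qquad S(T)=S_{-1}(T).
\end{equation}
The value $\lambda=-c$ is the edge of the initial spectral gap $(-c,c)$ that corresponds to sound traveling toward the step. Proposition~\ref{count} below relates $S$ to the wave function.

Two elementary facts will be needed. First, for $q=ce^{-2ic^2t}$ the angle $\varphi=\theta+2c^2t$ obeys $\varphi_x=2(\lambda-c\sin\varphi)$ and $\varphi_t=-2\lambda\varphi_x$. The actual $q$ approaches this state as $x\to\infty$. Hence, for $\lambda\ge-c$, fixed $T$ and $X\to\infty$,
\begin{equation}\label{far}
\theta(X,0)-\theta(0,0)=2pX+O(1),\qquad
\theta(X,0)-\theta(X,T)=(2c^2+4\lambda p)T+O(1).
\end{equation}
Here $p(\lambda)=\sqrt{(\lambda^2-c^2)_+}$, and each error is at most $2\pi+o(1)$.

Second, for $\lambda_1<\lambda_2$ the difference $\delta=\theta(\cdot\,;\lambda_2)-\theta(\cdot\,;\lambda_1)$ has $\delta_x>0$ whenever $\delta\in2\pi\mathbb Z$. Thus $\delta(0,T)\le\delta(X,T)+2\pi$. Together with (\ref{far}) this gives, with an absolute constant,
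\begin{equation}\label{mono}
\Theta(T;\lambda_1)\le\Theta(T;\lambda_2)+C\qquad(-c\le\lambda_1<\lambda_2\le c).
\end{equation}

\section{Emergence of soliton trains}
\label{trains}

\subsection{Results}

For $r\ge1$ define
\begin{equation}\label{nu}
\nu_r(s)=\frac{2s}{3}-1-(r-1)^2-\frac{8\sqrt s}{27r},\qquad \nu(s)=\max_{r\ge1}\nu_r(s).
\end{equation}
The maximum is attained at the root $r_s>1$ of $r^2(r-1)=4\sqrt s/27$, so that
\begin{equation}\label{nu2}
\nu(s)=\tfrac23s-r_s^2-2(r_s-1)^2 .
\end{equation}
As a function of $\sqrt s$, $\nu$ is convex, is negative at $s=1$ and tends to infinity. It therefore has a single zero $s_c>1$. Eliminating $s$, we find
\begin{equation}\label{sc}
s_c=\tfrac32(3r^2-4r+2)\approx2.0927,\qquad\text{where}\quad 243\,r^4(r-1)^2=8(3r^2-4r+2),\quad r\approx1.15943 .
\end{equation}
The simpler function $\nu_1(s)=2s/3-1-8\sqrt s/27$ is positive for $s>s_1=(4+\sqrt{502})^2/324\approx2.1520$.

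\begin{theorem}\label{main}
There is a constant $C$, depending only on $s$ and $\ell$, such that the following hold for $T\ge1$.

(a) The slip number satisfies
\[
\frac{\nu_1(s)}{\pi}\,T-CT^{1/3}\le S(T)\le\frac1\pi\Big(s+\frac{8\sqrt s}{27}-\frac23\Big)T+CT^{1/3}.
\]

(b) We have $\displaystyle\max_{-1\le\lambda\le2r_s-1}S_\lambda(T)\ge\frac{\nu(s)}{\pi}\,T-CT^{1/3}$.

(c) If $|\psi(\ell,t)|^2\le4$ for all sufficiently large $t$, then $S(T)\ge\nu(s)T/\pi-O(T^{1/3})$.
\end{theorem}

Since $\ell$ may be enlarged, the density in (c) may be monitored at any fixed point behind the step, with $S$ defined there.

To interpret $S$, take a time $T$ at which $\psi$ has no zero, and let $\vartheta(z)$ be its continuous phase. We introduce three counts.
\begin{itemize}
\item $V(T)$ is the net number of phase slips up to time $T$. It is the integer defined by $\vartheta(+\infty)-\vartheta(-\infty)=2(s-1)T-2\pi V$.
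\item $N(T)$ is the number of eigenvalues in $(-1,1)$ of (\ref{ZS}) on the right half-line, with $\Phi_1(0)=\Phi_2(0)$. In the sense of inverse scattering, these are the dark solitons on the right.
\item $K(T)$ is the largest number of non-overlapping intervals $I$ across which $\vartheta$ rises by at least $\pi+2|I|$. On such a steep phase step the mean flow velocity exceeds twice the initial sound speed on the right.
\end{itemize}

\begin{proposition}\label{count}
At every such time, $V(T)+N(T)+K(T)\ge S(T)-C$, where $C$ depends only on $\ell$.
\end{proposition}

For $s>s_1$, and in particular throughout the range $s>2.2$ reported in Ref.~\cite{PBP}, the piston therefore produces these defects indefinitely and at a positive mean rate.

\subsection{Derivation of the emission law}

The proof rests on two inequalities for a half-line with arbitrary boundary behavior. The first expresses the choking of a rarefaction.

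\begin{lemma}\label{rare}
On either side, for each $\beta\ge0$ and $T\ge1$,
\begin{equation}\label{L1}
(c-\beta)\,\Theta(T;-c)-M(T)\le h(\beta)\,T+C(c,\beta)\,T^{1/3},
\end{equation}
where
\[
h(\beta)=\begin{cases}2(c-\beta)(c^2+\beta^2),&\beta\le c/3,\\[2pt]
\frac43c^2(c-\beta)+\frac{16}{27}c^3,&\beta\ge c/3.\end{cases}
\]
\end{lemma}

The second limits the effect of compression. For $r\ge1$ introduce the probability measure
\[
dm_r(\lambda)=\frac1{\pi r}\sqrt{\frac{2r-1-\lambda}{\lambda+1}}\;d\lambda,\qquad -1<\lambda<2r-1 .
\]

\begin{lemma}\label{comp}
On the right side, for all $r\ge1$ and $T\ge0$,
\begin{equation}\label{L2}
\int\Theta(T;\lambda)\,dm_r(\lambda)-\frac{M(T)}r\le2\big[1+(r-1)^2\big]T+5\pi .
\end{equation}
\end{lemma}

They are proved in Appendices~\ref{appR} and~\ref{appC}.

\emph{Proof of Theorem~\ref{main}.} Lemma~\ref{rare} on the left with $\beta=\sqrt s+rs$, divided by $rs$, reads
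\begin{equation}\label{left}
-\Theta^L(T;-\sqrt s)-\frac{M^L}{rs}\le\Big(\frac{16\sqrt s}{27r}-\frac{4s}3\Big)T+CT^{1/3}.
\end{equation}
On the right, $\beta=0$ gives $\Theta^R(T;-1)-M^R\le2T+CT^{1/3}$. We add this to (\ref{left}) with $r=1$ and use (\ref{mass}). The result is the lower bound in (a).

For the upper bound take $\beta=0$ on the left and $\beta=1+1/\sqrt s$ on the right:
\[
\Theta^L-\frac{M^L}{\sqrt s}\le2sT+CT^{1/3},\qquad
-\Theta^R-\sqrt s\,M^R\le\Big(\frac{16\sqrt s}{27}-\frac43\Big)T+CT^{1/3}.
\]
Adding these and using (\ref{mass}) completes (a).

Next we add (\ref{L2}) to (\ref{left}) with $r=r_s$ and use (\ref{mass}) again. This gives
\begin{equation}\label{avg}
\int S_\lambda(T)\,dm_{r_s}(\lambda)\ge\frac{\nu(s)}\pi\,T-CT^{1/3},
\end{equation}
which implies (b).

For (c) it suffices to show that $S_\lambda\le S+O(1)$ uniformly for $-1\le\lambda\le2r_s-1$. For $\lambda\le1$ this is (\ref{mono}). For $\lambda>1$ consider $\delta(t)=\theta^R(0,t;\lambda)-\theta^R(0,t;1)$. By (\ref{tht}), whenever $\delta\in2\pi\mathbb Z$,
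\[
\delta_t=-4(\lambda-1)(\lambda+1+B).
\]
This is negative once $|B|\le|\psi(\ell,t)|\le2$. Hence $\delta$ is bounded above, and $S_\lambda\le S_1+O(1)\le S+O(1)$. \qed

\emph{Proof of Proposition~\ref{count}.} Normalize $\vartheta(-\infty)=-2sT$. On each half-line set $\varphi(x)=\theta(x,T;-c)-\vartheta$, so that $B=-|q|\sin\varphi$. Then $\varphi^L(\infty)=-\pi/2$ and $\varphi^R(\infty)=-\pi/2+2\pi V$, and therefore
\begin{equation}\label{split}
2\pi S=2\pi V+\big[\varphi^L(\infty)-\varphi^L(0)\big]+\big[\vartheta(\ell)-\vartheta(-\ell)\big]+\big[\varphi^R(0)-\varphi^R(\infty)\big].
\end{equation}
We bound the three brackets in turn.

Each full increase of $\varphi^L$ by $2\pi$ contains a passage through $[0,\pi]$ modulo $2\pi$. During it $B\le0$, so $\theta_x\le-2\sqrt s\le-2$. Since $x$ runs opposite to $z$ on the left, this passage is a steep phase step. Up to a constant, the first bracket is thus at most $2\pi$ times the number of steep steps on the left.

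The same bound holds for the second bracket, because every rise of $\vartheta-2z$ by $\pi$ is a steep step.

For the third, put $\varphi_+=\theta^R(x,T;1)-\vartheta$ and write
\[
\varphi^R(0)-\varphi^R(X)=\varphi_+(0)-\varphi_+(X)+\Big[\theta^R(x,T;1)-\theta^R(x,T;-1)\Big]_{x=0}^{x=X}.
\]
A downward passage of $\varphi_+$ through $[-\pi,0]$ modulo $2\pi$ has $\theta_x\ge2$, so it is again a steep step.

It remains to bound the last term. The solution of (\ref{thx}) with zero initial angle has an end value that increases strictly with $\lambda$. That value lies in $2\pi\mathbb Z$ exactly at the eigenvalues of (\ref{ZS}) on $[0,X]$ with $\Phi_1=\Phi_2$ at both ends. Up to an absolute constant, the last term is therefore $2\pi$ times the number of those eigenvalues in $(-1,1)$. Cutting the half-line at $X$ changes the resolvent by rank at most two, and the half-line operator has no essential spectrum in $(-1,1)$. That number is thus at most $N+2$. Letting $X\to\infty$ in (\ref{split}) proves the claim. \qed

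\subsection{Dependence on the height and shape of the step}

In physical units, a bound $S\ge\nu T/\pi$ means a mean slip frequency of at least
\begin{equation}
\nu(s)\,\frac{g^Rn_0}{2\pi\hbar}.
\end{equation}
Near the threshold $\nu(s)\approx0.578\,(s-s_c)$. At $s=2.2$, $3.4$ and $6$ the values of $\nu$ are $0.062$, $0.77$ and $2.36$, and those of $\nu_1$ are $0.027$, $0.72$ and $2.27$. For large $s$, part (a) confines the frequency between $2/3$ and $1$ times $g^Ln_0/2\pi\hbar$, to leading order.

With the parameters of Ref.~\cite{PBP} ($\mu=0.1$ in the units used there), $\nu(2.2)$ corresponds to one slip in about $10^3$ time units. The profiles shown there reach $t\approx500$. An observed onset slightly above $s_c$ is compatible with such slow emission.

The region $|z|<\ell$ enters the proof only through (\ref{mass}). The rates in Theorem~\ref{main} are therefore the same for abrupt and gradual steps, in line with the insensitivity to smoothing found in Ref.~\cite{PBP}.

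\section{Steady flow and its breakdown}
\label{steady}

We now characterize $s_c$ without reference to any count. We say that the flow \emph{settles} if
\[
e^{i\chi(t)}\psi(\cdot,t)\to U\quad\text{in } C^1_{\rm loc}(\mathbb R)\quad\text{as } t\to\infty,
\]
where $\chi$ is a real $C^1$ function with $\chi'(t)\to\Omega$, and $U$ is a bounded solution of $\Omega U=-U''+g|U|^2U$. The limit may be supersonic or contain standing solitons or a periodic wave. Let $J=2\,\mathrm{Im}(\bar UU')$ be its current, and consider the equations
\begin{equation}\label{match}
\Omega=2(\sqrt s-\beta)^2+4\beta^2=2r^2+4(r-1)^2,\qquad
J=\frac{4\beta(\sqrt s-\beta)^2}{s}=4r^2(r-1),
\end{equation}
with $0\le\beta\le\sqrt s/3$ and $r\ge1$.

As $\beta$ increases, so do $J$ and $r$, and $r$ ends at $r_s$. The difference of the two expressions for $\Omega$ then decreases strictly from $2s-2$ to $2\nu(s)$. Hence (\ref{match}) is solvable exactly when $s\le s_c$, and its solution is unique.

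\begin{theorem}\label{thr}
(a) If the flow settles, then $s\le s_c$ and $\Omega,J$ are given by (\ref{match}). Moreover $|U|\to1-\beta/\sqrt s$ as $z\to-\infty$ and $|U|\to r$ as $z\to+\infty$.

(b) If $1<s\le s_c$ and $2\le g\le2s$, a steady solution with these properties and without zeros exists.
\end{theorem}

\emph{Proof of (a).} On either side let $Q$ be the limit of $e^{i\chi}q$ and $j$ its current, so that $j^R=J$ and $j^L=-sJ$.

\emph{Step 1: rotation rates.} At fixed $x$, Eq.~(\ref{tht}) shows that $\varphi=\theta+\chi$ obeys $\varphi_t=D+E\cos(\varphi-\varphi_0)+o(1)$, where
\[
D=\Omega-4\lambda^2-2|Q|^2,\qquad E=2|Q_x+2i\lambda Q| .
\]
Comparison with the autonomous equations in which $D$ is replaced by $D\pm\epsilon$ gives
\begin{equation}\label{rot}
\omega(\lambda):=\lim_{T\to\infty}\frac{\Theta(T;\lambda)}T=\Omega-\mathrm{sgn}(D)\sqrt{P_+},\qquad
P=D^2-E^2=16\lambda^4-8\Omega\lambda^2-8j\lambda+{\rm const}.
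\end{equation}
Any $x$ may be used here, because $\theta_x$ stays bounded on bounded sets.

By (\ref{mono}), $\omega$ is nondecreasing on $[-c,c]$. Lemma~\ref{rare} gives
\begin{equation}\label{lim}
(c-\beta)\,\omega(-c)-j\le h(\beta)\qquad\text{for all }\beta\ge0 .
\end{equation}
Letting $\beta\to\infty$ yields $\omega(-c)\ge4c^2/3$. Taking $\beta=c$ on both sides yields $|J|\le16\sqrt s/27$.

\emph{Step 2: the case $D>E$.} Suppose that at some $x$ the set $\mathcal I=\{\lambda:D>E\}$ is not empty. It is a bounded interval, since $D-E$ is concave and tends to $-\infty$. The quartic $P$ is positive on $\mathcal I$ and vanishes at its ends. Hence $P'$ has a zero at or beyond each end, and exactly one zero $k$ inside, where $P$ is maximal.

The function $\omega=\Omega-\sqrt P$ decreases strictly just to the left of $k$, so $|k|\ge c$. The relations $P'(k)=0$ and $P''(k)\le0$ read $j=-2k(\Omega-4k^2)$ and $\Omega\ge12k^2$. Therefore
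\begin{equation}\label{big}
|j|\ge\tfrac43c\,\Omega\ge16c^3 .
\end{equation}

\emph{Step 3: the case $D\le E$.} Suppose that $\mathcal I$ is empty at every $x$. A bounded stationary solution on a half-line has a modulus that is periodic or tends to a limit $a$.

A nonconstant periodic modulus has a maximum with $|Q|_{xx}<0$. At that point, choosing $-2\lambda$ equal to the local wave number gives $E=0$ and $D=-|Q|_{xx}/|Q|>0$, a contradiction. The limit $a=0$ gives $\omega=4\lambda^2$, which is not monotone on $[-c,c]$.

Hence $Q$ approaches a plane wave of amplitude $a>0$ and wave number $2b$, with
\[
\Omega=2a^2+4b^2,\qquad j=4a^2b,\qquad D=4(b^2-\lambda^2),\qquad E=4a|\lambda+b| .
\]
The condition $D\le E$ for all $\lambda$ means $2|b|\le a$. Then
\[
\omega(\lambda)=\Omega+4|\lambda+b|\sqrt{\big((\lambda-b)^2-a^2\big)_+}\,,
\]
which decreases strictly for $\lambda<b-a$. Monotonicity on $[-c,c]$ now forces
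\begin{equation}\label{edge}
a-b\ge c,\qquad \omega(-c)=\Omega\le\omega(\lambda)\quad\text{for all }\lambda .
\end{equation}

\emph{Step 4: the threshold.} On the left, (\ref{big}) would give $|J|\ge16\sqrt s$, contradicting Step 1. So Step 3 applies there, and $\Omega=\omega^L(-\sqrt s)\ge4s/3$. On the right, (\ref{big}) would then give $|J|\ge16s/9$, which is also impossible. Thus (\ref{edge}) holds on both sides, and $\lim S_\lambda/T\le0$ for every $\lambda$. Dominated convergence in (\ref{avg}) gives $\nu(s)\le0$, that is, $s\le s_c$.

\emph{Step 5: the limit.} If $J\le0$, then on the left $b\ge0$ and $a\ge\sqrt s$, so $\Omega\ge2s$. But (\ref{lim}) on the right with $\beta=0$ gives $J\ge\Omega-2>0$. Hence $J>0$.

On the left put $\beta=-b>0$. From $16\beta^3\le4a^2\beta\le16c^3/27$ we get $\beta\le c/3$. With this $\beta$, inequality (\ref{lim}) reduces to $a^2\le(c-\beta)^2$. By (\ref{edge}), $a=\sqrt s-\beta$.

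On the right, $16b^3\le J\le16\sqrt{s_c}/27$ gives $0<b<1$. Lemma~\ref{comp} with $r=1+b$ and (\ref{edge}) give $\Omega-J/r\le2+2b^2$. This reduces to $(1-b)a^2\le(1-b)r^2$. By (\ref{edge}), $a=r$. We have obtained (\ref{match}).

\emph{Proof of (b).} Take $\Omega,J,\beta,r$ from (\ref{match}) and seek $U=R\exp[i\int J/(2R^2)\,dz]$. Then
\[
R''=R\,F(z,R),\qquad F=\frac{J^2}{4R^4}+g(z)R^2-\Omega .
\]
Put $R_-=1-\beta/\sqrt s$, so that $R_-<1<r$. Since $2\le g\le2s$, we have $F(z,R_-)\le0\le F(z,r)$. The constants $R_-$ and $r$ are thus an ordered subsolution and supersolution. Solving on $[-n,n]$ and passing to a subsequence gives a solution on $\mathbb R$ with $R_-\le R\le r$.

The function $F$ is strictly convex in $R^2$. For $z<-\ell$ it vanishes at $R_-$ with nonnegative slope, because $\beta\le\sqrt s/3$, so it is positive on $(R_-,r]$. For $z>\ell$ it is negative at $R_-$ and zero at $r$, so it is negative on $[R_-,r)$. Hence the bounded function $R$ is convex on the left and concave on the right. Its limits exist and are zeros of $F$, namely $R_-$ and $r$. \qed

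At $s=s_c$ we have $\beta=\sqrt s/3$. The upstream flow is then exactly sonic, with density $4n_0/9$, and the downstream density is $1.344\,n_0$.

\section{Conclusions}
\label{concl}

We have derived an explicit critical ratio $s_c\approx2.0927$ for the one-dimensional quantum piston. Above it the flow never becomes steady, whatever the shape of the step, and the phases of the two halves slip at a rate bounded below by $\nu(s)$. Below it there is only one possible steady current and chemical potential, and a steady flow with these values exists.

Several points remain open. We have not proved that the flow actually settles for $s\le s_c$; the evidence for the absence of trains there is the numerical work of Ref.~\cite{PBP}. For $s_c<s\le s_1$, Theorems~\ref{main}(b) and~\ref{thr} are unconditional, but the linear growth of $V+N+K$ uses the density bound in Theorem~\ref{main}(c). We bound the sum of the three counts and do not show that the emission is periodic. Finally, the method needs a coupling that is constant outside a finite interval and a Lax pair on each side, so it does not address vortex rings or general two-component condensates.

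\appendix

\section{Existence of the solution and of its Pr\"ufer phases}
\label{exist}

Choose a smooth $G(z)$ equal to $g$ outside a bounded interval, and write $\psi=e^{-iG(z)t}+v$. Then $v(0)=0$, and $v$ solves a cubic Schr\"odinger equation with bounded coefficients and a compactly supported source that is smooth in $t$. Kato's contraction argument \cite{Kato}, which differentiates only in time, gives a unique local solution $v\in C_tH^2\cap C^1_tL^2$. By Gronwall's inequality for $\|v\|_2$ and $\|v_t\|_2$, it continues as long as $\|\psi\|_\infty$ stays bounded.

The functional
\[
\mathcal E=\int\Big[|\psi_z|^2+\frac g2(|\psi|^2-1)^2+(g-G)(|\psi|^2-1)\Big]dz
\]
satisfies $d\mathcal E/dt=-2\int G'\,\mathrm{Im}(\bar\psi\psi_z)\,dz\le C(C+\mathcal E)$, and it controls $\|\psi\|_\infty$. The solution is therefore global. Also $v$ and $v_z$ tend to zero as $|z|\to\infty$, uniformly on bounded time intervals.

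Let $\mathcal F$ and $\mathcal G$ be the right-hand sides of (\ref{thx}) and (\ref{tht}), regarded as functions of $(x,t,\theta)$. Using the equation for $q$, we find
\[
\mathcal F_t+\mathcal F_\theta\mathcal G=2\,\mathrm{Re}(q_{xx}e^{-i\theta})-4A\,\mathrm{Re}(q_xe^{-i\theta})+8\lambda A(\lambda+B)=\mathcal G_x+\mathcal G_\theta\mathcal F .
\]
Define $\theta(x,0)$ by (\ref{thx}) and then $\theta(x,t)$ by (\ref{tht}). The identity shows that $(\theta_x-\mathcal F)_t=\mathcal G_\theta(\theta_x-\mathcal F)$ in $L^2_{\rm loc}$. Hence (\ref{thx}) holds at all times.

\section{The rarefaction inequality}
\label{appR}

The map $q\mapsto(A,B)$ is a transformation of Miura type. Such maps, and conserved quantities built from the Lax operator, are established tools in stability theory \cite{MV,KL}. We combine this one with the relative entropy method \cite{Dafermos} and a smoothed rarefaction wave \cite{MN}.

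Take $\lambda=-c$ and put $u=-\theta_x/2=c-B$, so that $A=u=0$ at $t=0$. Equation~(\ref{HJ}) becomes
\[
-\theta_t=2c^2+2f,\qquad f=A^2-A_x+f_0(u),\qquad f_0(u)=3u^2-2cu .
\]
Since $A^2+u^2=|q|^2+2cu-c^2$, we obtain two conservation laws,
\begin{equation}\label{cons}
u_t=f_x,\qquad (A^2+u^2)_t=(2cf-j)_x .
\end{equation}

We now construct a reference profile $w(x,t)$. Choose a nonincreasing $\bar w$ on $[0,\infty)$ that equals $\beta$ near $0$ and vanishes for large arguments. We require $-\bar w'=\phi^2$ with $\phi$ smooth and compactly supported. If $\beta>c/3$, we also require $\bar w=c/3$ on some interval.

Put $w_0(x)=\bar w(x/L)$, write $w_*=\min(w,c/3)$, and solve
\[
w_t=f_0'(w_*)\,w_x,\qquad w(x,0)=w_0(x),\qquad w(0,t)=\beta .
\]
The characteristics $x=\xi+[2c-6\min(w_0(\xi),c/3)]\,t$ move away from the boundary or stand still, and $d=\partial x/\partial\xi\ge1$. Thus $w$ is smooth, $w_x\le0$ and $w_x(0,t)=0$. Along them $w_x=w_0'/d$ and $w_{xx}=w_0''/d^3$. Consequently
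\begin{equation}\label{err}
\int\frac{w_{xx}^2}{|w_x|}\,dx\le\int\frac{(w_0'')^2}{|w_0'|}\,d\xi=\frac4{L^2}\int(\phi')^2,
\end{equation}
where the integrands are set to zero when the denominators vanish.

Let $\eta=A^2+(u-w)^2$ and $\Psi(w)=2\int_0^wf_0(\min(y,c/3))\,dy$. From (\ref{cons}),
\[
\eta_t=\partial_x\big[2(c-w)f-j\big]+2w_xf-2w_t(u-w).
\]
Expand $f_0(u)$ about $w_*$. At every point either $w=w_*$ or $f_0'(w_*)=0$, so the terms linear in $u-w_*$ cancel. We obtain
\[
\eta_t=\partial_x\big[2(c-w)f-j+\Psi(w)-2w_xA\big]+2w_x\big[A^2+3(u-w_*)^2\big]+2w_{xx}A .
\]
The terms outside the derivative add up to at most $w_{xx}^2/(2|w_x|)$.

Integrate over $0<x<X$ and $0<t<T$, and let $X\to\infty$. The flux at $X$ tends to zero. At $x=0$ we have $2\int_0^Tf\,dt=\Theta(T;-c)-2c^2T$. Since $\eta\ge0$ at time $T$ and $\int\eta\,dx\le CL$ at time $0$, estimate (\ref{err}) gives
\[
(c-\beta)\,\Theta(T;-c)-M(T)\le\big[2c^2(c-\beta)-\Psi(\beta)\big]T+CL+CT/L^2 .
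\]
The square bracket equals $h(\beta)$. Choosing $L=T^{1/3}$ proves Lemma~\ref{rare}. \qed

\section{The compression inequality}
\label{appC}

We use a weighted trace formula, in the spirit of the sum rules of Ref.~\cite{KS}. Fix $T$ and $X$, and let $\mathcal T(\lambda)$ be the transfer matrix of (\ref{ZS}) across $[0,X]$. The function $\alpha(\lambda)=e^{i\lambda X}\mathcal T_{22}(\lambda)$ is the inverse transmission coefficient of the potential $q(\cdot,T)$ truncated to this interval.

We need the following standard facts \cite{FT}. The function $\alpha$ has no zeros in the closed upper half-plane, and $\gamma=\log|\alpha|\ge0$ on the real axis. Moreover
\[
\arg\alpha(\lambda)=-\frac1\pi\,\mathrm{PV}\!\!\int\frac{\gamma(\xi)}{\xi-\lambda}\,d\xi,\qquad
\frac2\pi\int\gamma\,d\xi=\int_0^X|q|^2dx .
\]
For real $\lambda$ we have $|\mathcal T_{21}|<|\mathcal T_{22}|$. So $\theta(X,T)-\theta(0,T)$ differs from $-2\arg\mathcal T_{22}=2\lambda X-2\arg\alpha$ by less than $\pi$, with the arguments continued from $X=0$.

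The substitution $\lambda=r-1+r\cos y$ turns $dm_r$ into $(1-\cos y)\,dy/\pi$ on $(0,\pi)$. It gives
\begin{equation}\label{mom}
\int\lambda\,dm_r=\frac r2-1,\qquad \int\lambda^2dm_r=\frac{r^2}2-r+1,
\end{equation}
and
\begin{equation}\label{hil}
\mathrm{PV}\!\!\int\frac{dm_r(\lambda)}{\xi-\lambda}=
\begin{cases}\dfrac1r,&-1<\xi<2r-1,\\[8pt]
\dfrac1r\Big(1-\sqrt{\dfrac{\xi-2r+1}{\xi+1}}\,\Big)<\dfrac1r,&\text{outside this interval.}\end{cases}
\end{equation}
The density of $m_r$ lies in $L^{3/2}$ and $\gamma$ lies in $L^3$, so the Hilbert transform may be moved from one to the other. Because $\gamma\ge0$, we obtain
\begin{equation}\label{static}
\int\big[\theta(X,T)-\theta(0,T)\big]\,dm_r\le(r-2)X+\frac1r\int_0^X|q|^2dx+\pi .
\end{equation}

For $c=1$ and $\lambda>-1$, the function $p$ of (\ref{far}) satisfies
\[
p=\lambda+\frac1\pi\,\mathrm{PV}\!\!\int_{-1}^1\frac{\sqrt{1-\xi^2}}{\xi-\lambda}\,d\xi,\qquad
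\lambda p=\lambda^2-\frac12+\frac1\pi\,\mathrm{PV}\!\!\int_{-1}^1\frac{\xi\sqrt{1-\xi^2}}{\xi-\lambda}\,d\xi .
\]
Equations (\ref{mom}) and (\ref{hil}) then give
\begin{equation}\label{vac}
\int2p\,dm_r=r-2+\frac1r,\qquad\int4\lambda p\,dm_r=2(r-1)^2 .
\end{equation}

Finally, write
\[
\Theta(T;\lambda)=\big[\theta(X,T)-\theta(0,T)\big]+\big[\theta(X,0)-\theta(X,T)\big]-\big[\theta(X,0)-\theta(0,0)\big]
\]
and average with $m_r$. We bound the first bracket by (\ref{static}), and evaluate the other two by (\ref{far}) and (\ref{vac}). Mass conservation gives $\int_0^X|q|^2dx=X+M(T)+o(1)$ as $X\to\infty$. The terms proportional to $X$ cancel, and (\ref{L2}) follows. \qed

\end{document}
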